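\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\setlist[enumerate]{itemsep=-.3ex,label=(\roman*)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of asymptotic normality for\\ propensity score matching with many matches}
\author{Claude}
\date{Autonomous unpublished manuscript}
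\maketitle

\begin{abstract}
\cite{HH} derived the limiting distribution of nearest neighbor matching on an estimated propensity score when the number of matches, $M$, diverges. This note gives a short, self-contained proof of their theorem. One counting argument on the sorted scores bounds both the matching bias and the moments of the matching weights, and Chebyshev's inequality identifies the limit of the weights. The estimator then reduces to an average of independent variables, to which the classical central limit theorem applies. The proof uses fewer assumptions than the original and bounds the effect of discretizing the first step explicitly.
\end{abstract}

\section{Introduction}

Let $W\in\{0,1\}$ indicate whether a unit is treated, let $X\in\R^k$ collect its covariates, and let $Y(0),Y(1)$ be its potential outcomes. From $N$ copies of $Z=(X,W,Y)$, where $Y=Y(W)$, one wishes to estimate the average treatment effect
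\[
\tau:=\E\big[Y(1)-Y(0)\big].
\]
A common method fits a parametric model for the propensity score $\P(W=1\mid X)$ \citep{RR} and compares each unit with the $M$ units of the other arm whose fitted scores are nearest to its own. \cite{AI16} analyzed this estimator for fixed $M$, and \cite{HH} for $M\to\infty$. Our purpose is to give a simpler proof of the latter result, which we summarize here and state precisely in Section~\ref{sec:theory}.

\begin{theorem}[Main theorem, informal]\label{thm:informal}
Let $\hat\tau_N(\bar\theta_N)$ match on scores fitted by maximum likelihood, with the coefficients rounded to a grid of mesh $d/\sqrt N$. Let $M\to\infty$ and $M=o(\sqrt N)$. Under regularity conditions,
\begin{enumerate}
\item $\sqrt N(\hat\tau_N(\bar\theta_N)-\tau)$ equals a normalized sum of i.i.d.\ variables, plus a rounding error of order $d$, plus $o_\P(1)$, so that it is asymptotically normal as $d\downarrow0$ (Theorem~\ref{thm:main});
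\item its limiting variance improves on that of any fixed $M$, and is efficient when the mean outcomes depend on $X$ only through the score (Remark~\ref{rem:eff});
\item this variance can be estimated consistently (Theorem~\ref{thm:var}).
\end{enumerate}
\end{theorem}

\subsection{Related literature}

Part (i) contains Theorem 3.1 of \cite{HH}, whose results we cite by their numbers in the arXiv version. Their proof extends that of \cite{AI16}. It rests on ten lemmas, largely about moments and covariances of spacings and matching counts, on a martingale representation \citep{AI12}, and on a theorem of \cite{AW} for statistics evaluated at discretized estimators. The last theorem is also the tool of \cite{UCL}. The closest recent work is \cite{GHL}, on quantile treatment effects. For diverging $M$ they build on He and Han's results about matching distances and counts, under additional density conditions. The range $M=o(\sqrt N)$ and the order $M/N$ of the matching distance already appear there.

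The present proof differs from that of He and Han in three places.
\begin{enumerate}
\item We condition on the scores and use the randomness of the treatment labels. A single waiting time then controls both the bias and the weights, whatever the distribution of the scores (Lemma~\ref{lem:cut}).
\item We show that the weight of \emph{one} unit converges in mean square (Lemma~\ref{lem:weight}). This makes covariances between matching counts, laws of large numbers for spacings, and the martingale central limit theorem unnecessary.
\item We expand the estimator in probability rather than in distribution. The effect of estimating the score is then the derivative of a mean, and a union bound takes the place of Le Cam's third lemma and the theorem of Andreou and Werker.
\end{enumerate}
Beyond standard probability and real analysis, the only result the proofs quote is the textbook expansion of the maximum likelihood estimator.

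Several ideas are borrowed. The split of a matching estimator into weighted residuals and a bias is due to \cite{AI06}. \cite{LDH} discovered that, for diverging $M$, matching weights estimate inverse propensity scores, which links matching to the augmented weighting of \cite{RRZ}. Lemma~\ref{lem:weight} is a version of their result for a scalar score whose law varies with $N$ and whose density may vanish. Catchment intervals and telescoping sums of interval lengths appear in the supplement to \cite{AI16}. The conditional independence of labels given order statistics is classical \citep{Bh}. So are the drift calculation for an estimated parameter \citep{Pierce,Randles,NM} and Le Cam's union bound over a grid \citep[Section 5.7]{vdV}.

\subsection{Notation and setup}

The propensity score is modeled as $\P(W=1\mid X)=F(X'\theta^*)$, with a known link $F$ and an unknown $\theta^*\in\Theta\subset\R^k$. Put
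\[
S_\theta:=F(X'\theta),\qquad S:=S_{\theta^*},\qquad \pi_1(s):=s,\qquad \pi_0(s):=1-s .
\]
Let $\P_\theta$ be the law under which $(X,Y(0),Y(1))$ has its true distribution and, given this triple, $W$ is Bernoulli$(S_\theta)$. Under unconfoundedness this is the family used by \cite{HH}, and $\P=\P_{\theta^*}$. The same symbols denote the laws of i.i.d.\ samples. Define $\mu(w,x):=\E[Y\mid W=w,X=x]$ and
\[
\bar\mu_\theta(w,s):=\E_\theta[Y\mid W=w,S_\theta=s],\qquad
\bar\sigma^2_\theta(w,s):=\Var_\theta(Y\mid W=w,S_\theta=s).
\]
The subscript $\theta$ is dropped when $\theta=\theta^*$. Under $\P_\theta$, $W$ is independent of $Y(w)$ given $S_\theta$, so
\begin{equation}\label{eq:proj}
\bar\mu_\theta(w,S_\theta)=\E[Y(w)\mid S_\theta].
\end{equation}
A \emph{local sequence} is a nonrandom sequence $\theta_N$ for which $h_N:=\sqrt N(\theta_N-\theta^*)$ is bounded. The letter $C$ denotes constants that do not depend on $N$, on $M$, or on $\theta$ near $\theta^*$.

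\section{Propensity score matching}

Fix $\theta$ and write $S_i:=F(X_i'\theta)$. The $M$ nearest neighbors of unit $i$ in arm $w$ are
\[
\J^w_\theta(i):=\Big\{j:\ W_j=w,\ \#\{l:\ W_l=w,\ |S_l-S_i|\le|S_j-S_i|\}\le M\Big\}.
\]
Unit $i$ is matched to the units in $\J^{1-W_i}_\theta(i)$, and $K_\theta(j)$ denotes the number of units that are matched to $j$. The matching estimator is
\begin{equation}\label{eq:est}
\hat\tau_N(\theta):=\frac1N\sum_{i=1}^N(2W_i-1)\Big(Y_i-\frac1M\sum_{j\in\J^{1-W_i}_\theta(i)}Y_j\Big).
\end{equation}
Let $\hat\theta_N$ maximize $\sum_i\log\pi_{W_i}(F(X_i'\theta))$ over $\Theta$. For $d>0$, let $\bar\theta_N$ be obtained by rounding each coordinate of $\hat\theta_N$ to the nearest multiple of $d/\sqrt N$. The estimator under study is $\hat\tau_N(\bar\theta_N)$.

\section{Theory}\label{sec:theory}

\begin{assumption}\label{as:1}
The observations $Z_1,\dots,Z_N$ are i.i.d.\ from $\P$, under which $(Y(0),Y(1))$ and $W$ are conditionally independent given $X$.
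\end{assumption}

\begin{assumption}\label{as:2}\leavevmode
\begin{enumerate}
\item $\Theta$ is compact with $\theta^*$ in its interior, $X$ is bounded, and $\E[XX']$ is invertible.
\item $F:\R\to(0,1)$ has a continuous derivative $f>0$.
\item Some coordinate of $X$, say the first, has a Lebesgue density conditionally on the others, and $\theta_1^*\ne0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:3}
For $w=0,1$ and all $\theta$ in a neighborhood of $\theta^*$, the function $\bar\mu_\theta(w,\cdot)$ is $C$-Lipschitz, and $\E_\theta[Y^2\mid W=w,S_\theta]\le C$.
\end{assumption}

Each of these conditions follows from Assumptions 3.1--3.4 of \cite{HH}. We do not need their conditions on the support and continuity of densities, the equicontinuity of $\bar\sigma^2_\theta$, fourth moments, or the convergence of conditional expectations (their Assumption 3.4). Nor do we need the score density to be bounded away from zero, as it is taken to be in their Lemmas 6.2 and 6.3. We regard $\bar\mu_\theta(w,\cdot)$ as defined on all of $[0,1]$, extending it with the same Lipschitz constant if necessary. By Assumption~\ref{as:2}, there is $\eta>0$ such that $\eta\le S_\theta\le1-\eta$ for all $\theta\in\Theta$.

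The result involves the influence function and the likelihood score
\begin{align*}
\psi_\theta(Z)&:=\bar\mu_\theta(1,S_\theta)-\bar\mu_\theta(0,S_\theta)-\tau+\frac{2W-1}{\pi_W(S_\theta)}\big\{Y-\bar\mu_\theta(W,S_\theta)\big\},\\
\dot\ell_\theta(Z)&:=\frac{2W-1}{\pi_W(S_\theta)}\,f(X'\theta)X,
\end{align*}
and the constants
\begin{align*}
\sigma^2&:=\E\big[\{\bar\mu(1,S)-\bar\mu(0,S)-\tau\}^2\big]+\sum_{w=0}^1\E\Big[\frac{\bar\sigma^2(w,S)}{\pi_w(S)}\Big],\qquad
I:=\E\Big[\frac{f(X'\theta^*)^2}{S(1-S)}XX'\Big],\\
c&:=\sum_{w=0}^1\E\Big[\frac{\Cov(X,\mu(w,X)\mid S)}{\pi_w(S)}f(X'\theta^*)\Big],\qquad V:=\sigma^2-c'I^{-1}c .
\end{align*}
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:1}--\ref{as:3} hold, and let $M\to\infty$ with $M=o(\sqrt N)$. For every $d>0$,
\begin{equation}\label{eq:main}
\sqrt N\big(\hat\tau_N(\bar\theta_N)-\tau\big)=\frac1{\sqrt N}\sum_{i=1}^N\big\{\psi(Z_i)-c'I^{-1}\dot\ell(Z_i)\big\}-c'\sqrt N(\bar\theta_N-\hat\theta_N)+o_\P(1),
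\end{equation}
where the summands have mean zero and variance $V$. If $V>0$, then
\begin{equation}\label{eq:kolm}
\limsup_{N\to\infty}\,\sup_{z\in\R}\Big|\P\Big(\sqrt N\,V^{-1/2}\big(\hat\tau_N(\bar\theta_N)-\tau\big)\le z\Big)-\Phi(z)\Big|\le\frac{d\,\|c\|_1}{\sqrt{8\pi V}} .
\end{equation}
In particular, the probability in \eqref{eq:kolm} tends to $\Phi(z)$ as first $N\to\infty$ and then $d\downarrow0$.
\end{theorem}

The last sentence is Theorem 3.1 of \cite{HH}, which takes $M=O(N^v)$ with $v<1/2$ and presupposes $V>0$.

\begin{remark}\label{rem:lim}
The iterated limit is written $\lim_{d\downarrow0}\lim_{N\to\infty}$ in \cite{HH}. Its inner limit has to be read as an upper or a lower limit, both of which \eqref{eq:kolm} covers, because the grid moves relative to $\theta^*$. To see this, let $r(x)$ be the nearest integer to $x$ minus $x$, applied coordinatewise. Along a subsequence on which $\sqrt N\theta^*/d\to a$ modulo $\mathbb Z^k$, \eqref{eq:main} and Lemma~\ref{lem:lik}(ii) below give the limit law of $G-d\,c'r(a+\xi/d)$, where $G\sim N(0,V)$ and $\xi\sim N(0,I^{-1})$ are independent. If $c\ne0$, its mean depends on $a$, since Gaussian smoothing annihilates no Fourier coefficient of $r$. If the coordinates of $\theta^*$ are also linearly independent over $\mathbb Q$, every $a$ occurs, by Kronecker's theorem and $\sqrt{N+1}-\sqrt N\to0$. There is then no limit law at fixed $d$.
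\end{remark}

\begin{remark}\label{rem:eff}
The fixed-$M$ variance in \citet[Proposition 1 and Theorem 1]{AI16} equals
\[
V+\frac1{2M}\sum_{w=0}^1\E\Big[\bar\sigma^2(w,S)\Big\{\frac1{\pi_w(S)}-\pi_w(S)\Big\}\Big],
\]
which exceeds $V$ unless both conditional variances vanish. If $\mu(w,X)=\bar\mu(w,S)$ for $w=0,1$, then $c=0$ and $\psi$ is the efficient influence function, so $V$ is the bound of \cite{Hahn}.
\end{remark}

The expansion also suggests a variance estimator. Obtain $\hat\psi_i(\theta)$ from $\psi_\theta(Z_i)$ by replacing $\tau$ with $\hat\tau_N(\theta)$ and $\bar\mu_\theta(w,S_i)$ with $\hat\mu_{w,i}:=M^{-1}\sum_{j\in\J^w_\theta(i)}Y_j$. With $\hat\psi_i:=\hat\psi_i(\bar\theta_N)$ and $\hat\ell_i:=\dot\ell_{\bar\theta_N}(Z_i)$, set
\[
\hat\sigma^2:=\frac1N\sum_{i=1}^N\hat\psi_i^2,\qquad
\hat c:=\frac1N\sum_{i=1}^N\hat\psi_i\hat\ell_i,\qquad
\hat I:=\frac1N\sum_{i=1}^N\hat\ell_i\hat\ell_i' .
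\]

\begin{theorem}\label{thm:var}
Under the conditions of Theorem~\ref{thm:main}, for every $d>0$, $(\hat\sigma^2,\hat c,\hat I)\to(\sigma^2,c,I)$ in probability. Hence $\hat\sigma^2-\hat c'\hat I^{-1}\hat c$ is consistent for $V$.
\end{theorem}

Theorem 3.2 of \cite{HH} concerns a different variance estimator, which is evaluated at the unrounded $\hat\theta_N$ and has two more tuning parameters. We do not reprove its consistency.

\section{Main proofs}\label{sec:main}

Assumptions \ref{as:1}--\ref{as:3} are in force from now on.

\subsection{Proof of Theorem \ref{thm:main}}

We first record the moments
\begin{equation}\label{eq:mom}
\E_\theta\psi_\theta=0,\qquad \E\psi^2=\sigma^2,\qquad \E[\dot\ell\mid X]=0,\qquad \E[\dot\ell\dot\ell']=I,\qquad \E[\psi\dot\ell]=c .
\end{equation}
The first two follow from \eqref{eq:proj} and the fact that $Y-\bar\mu_\theta(W,S_\theta)$ is centered given $(W,S_\theta)$ under $\P_\theta$. The next two follow by summing over the values of $W$. For the last, $\dot\ell$ is orthogonal to functions of $X$, so
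\[
\E[\psi\dot\ell]=\E\Big[\frac{Y-\bar\mu(W,S)}{\pi_W(S)^2}f(X'\theta^*)X\Big]
=\sum_{w=0}^1\E\Big[\frac{\mu(w,X)-\bar\mu(w,S)}{\pi_w(S)}f(X'\theta^*)X\Big].
\]
Conditioning on $S$, which determines $X'\theta^*$, shows that this is $c$.

The theorem follows from the next proposition and some standard likelihood facts.

\begin{proposition}\label{prop:local}
If $M\to\infty$ and $M=o(\sqrt N)$, then for every local sequence,
\[
\sqrt N\big(\hat\tau_N(\theta_N)-\tau\big)=\frac1{\sqrt N}\sum_{i=1}^N\psi(Z_i)-c'h_N+o_\P(1).
\]
\end{proposition}

\begin{lemma}\label{lem:lik}\leavevmode
\begin{enumerate}
\item $\lambda_\theta:=\dd\P_\theta/\dd\P=1+(\theta-\theta^*)'\dot\ell+o(\|\theta-\theta^*\|)$, uniformly in the observation.
\item $\sqrt N(\hat\theta_N-\theta^*)=I^{-1}N^{-1/2}\sum_i\dot\ell(Z_i)+o_\P(1)$.
\item For a local sequence, every $o_{\P_{\theta_N}}(1)$ statistic is $o_\P(1)$.
\item If statistics $R_N(\theta)$ satisfy $R_N(\theta_N)=o_\P(1)$ for every local sequence, then $R_N(\bar\theta_N)=o_\P(1)$.
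\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:lik}(iv), Proposition~\ref{prop:local} remains true with $\bar\theta_N$ in place of $\theta_N$. Write $\bar\theta_N-\theta^*=(\hat\theta_N-\theta^*)+(\bar\theta_N-\hat\theta_N)$ and apply Lemma~\ref{lem:lik}(ii) to get \eqref{eq:main}. By \eqref{eq:mom}, the summands are centered with variance $V$, so their normalized sum converges in law to $N(0,V)$. The rounding term is at most $d\|c\|_1/2$ in absolute value, and $\Phi$ is $(2\pi)^{-1/2}$-Lipschitz. This gives \eqref{eq:kolm}.
\end{proof}

The proposition rests on three lemmas.

\begin{lemma}\label{lem:cont}
For $\theta$ near $\theta^*$, $S_\theta$ has a density $g_\theta$. As $\theta\to\theta^*$, {\rm(i)} $g_\theta\to g$ in $L^1(\R)$, and {\rm(ii)} $\psi_\theta\to\psi$ in $L^2(\P)$.
\end{lemma}

\begin{lemma}\label{lem:cut}
For $\theta$ near $\theta^*$, $w=0,1$, and all $N$ and $M$,
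\[
\E_\theta\big[K_\theta(1)^4\big]\le CM^4
\qquad\text{and}\qquad
\E_\theta\Big[\sum_{i=1}^N\frac1M\sum_{j\in\J^w_\theta(i)}|S_i-S_j|\Big]\le CM .
\]
\end{lemma}

\begin{lemma}\label{lem:weight}
Let $D_i:=1+K_{\theta_N}(i)/M-1/\pi_{W_i}(S_i)$, with the scores computed at $\theta_N$. If $\theta_N\to\theta^*$, $M\to\infty$ and $M/N\to0$, then $\E_{\theta_N}[D_1^2]\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:local}]
\textbf{Part I: from matching to weighting.} Work under $\P_{\theta_N}$, with scores and matches computed at $\theta_N$. Put $m_w:=\bar\mu_{\theta_N}(w,\cdot)$ and $\epsilon_i:=Y_i-m_{W_i}(S_i)$. With probability tending to one, each arm has at least $M$ units and there are no ties, so every set $\J^w_{\theta_N}(i)$ has exactly $M$ elements. On this event, substituting $Y_i=m_{W_i}(S_i)+\epsilon_i$ into \eqref{eq:est} gives
\[
N\big(\hat\tau_N(\theta_N)-\tau\big)=\sum_{i=1}^N\psi_{\theta_N}(Z_i)+A_N+B_N,
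\]
where
\[
A_N:=\sum_{i=1}^N(2W_i-1)D_i\epsilon_i,\qquad
B_N:=\sum_{i=1}^N\frac{2W_i-1}M\sum_{j\in\J^{1-W_i}_{\theta_N}(i)}\big\{m_{1-W_i}(S_i)-m_{1-W_i}(S_j)\big\}.
\]
Given all the pairs $(S_i,W_i)$, the $D_i$ are fixed and the $\epsilon_i$ are independent and centered, with variances at most $C$. By exchangeability and Lemma~\ref{lem:weight}, $\E_{\theta_N}A_N^2\le CN\,\E_{\theta_N}D_1^2=o(N)$. By the Lipschitz condition and Lemma~\ref{lem:cut}, $\E_{\theta_N}|B_N|\le CM=o(\sqrt N)$. Lemma~\ref{lem:lik}(iii) now yields, under the true law,
\begin{equation}\label{eq:lin}
\sqrt N\big(\hat\tau_N(\theta_N)-\tau\big)=\frac1{\sqrt N}\sum_{i=1}^N\psi_{\theta_N}(Z_i)+o_\P(1).
\end{equation}

\textbf{Part II: the drift.} Under $\P$, the sum $N^{-1/2}\sum_i(\psi_{\theta_N}-\psi)(Z_i)$ has variance tending to zero, by Lemma~\ref{lem:cont}(ii), and mean $\sqrt N\,\E\psi_{\theta_N}$. By \eqref{eq:mom} and Lemmas \ref{lem:lik}(i) and \ref{lem:cont}(ii),
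\[
0=\sqrt N\,\E[\lambda_{\theta_N}\psi_{\theta_N}]=\sqrt N\,\E\psi_{\theta_N}+h_N'\E[\dot\ell\psi]+o(1)=\sqrt N\,\E\psi_{\theta_N}+c'h_N+o(1).
\]
The sum is therefore $-c'h_N+o_\P(1)$. Combine this with \eqref{eq:lin}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

\begin{proof}
Take a local sequence and keep the notation and the event of Part I. Then
\[
\hat\mu_{w,i}-m_w(S_i)=\frac1M\sum_{j\in\J^w_{\theta_N}(i)}\epsilon_j+\frac1M\sum_{j\in\J^w_{\theta_N}(i)}\{m_w(S_j)-m_w(S_i)\}.
\]
Under $\P_{\theta_N}$, the first term has second moment at most $C/M$. The square of the second is at most $CM^{-1}\sum_{j}|S_j-S_i|$, because scores lie in $[0,1]$. By Lemma~\ref{lem:cut},
\[
\frac1N\sum_{i=1}^N\{\hat\mu_{w,i}-m_w(S_i)\}^2=O_{\P_{\theta_N}}\Big(\frac1M+\frac MN\Big),
\]
which is $o_\P(1)$ by Lemma~\ref{lem:lik}(iii). Together with $\pi_w\ge\eta$, Proposition~\ref{prop:local} and Lemma~\ref{lem:cont}(ii), this gives $N^{-1}\sum_i\{\hat\psi_i(\theta_N)-\psi(Z_i)\}^2=o_\P(1)$. By Lemma~\ref{lem:lik}(iv), the same holds at $\bar\theta_N$. Also $\max_i\|\hat\ell_i-\dot\ell(Z_i)\|=o_\P(1)$, since $X$ is bounded and $F,f$ are continuous. The Cauchy--Schwarz inequality, the law of large numbers and \eqref{eq:mom} finish the proof.
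\end{proof}

\section{Proofs of the lemmas in Section \ref{sec:main}}

\begin{proof}[Proof of Lemma \ref{lem:lik}]
(i) We have $\lambda_\theta=\pi_W(S_\theta)/\pi_W(S)$. Expand $F$ to first order, using the boundedness of $X$ and the uniform continuity of $f$ on bounded intervals.

(ii) The function $\theta\mapsto\log\lambda_\theta$ is Lipschitz on $\Theta$ with a nonrandom constant. Its sample average thus converges uniformly to the continuous function $\E\log\lambda_\theta$. By Jensen's inequality this function is negative unless $X'(\theta-\theta^*)=0$ almost surely, that is, unless $\theta=\theta^*$. Hence $\hat\theta_N$ is consistent. Theorem 5.39 of \cite{vdV} states that a consistent maximum likelihood estimator has the claimed expansion if the true parameter is interior, the model is differentiable in quadratic mean there with score $\dot\ell$ and invertible information, and the log-density is locally Lipschitz with a square-integrable constant. Differentiability in quadratic mean follows by taking square roots in (i), and $I$ is invertible because $\E[XX']$ is and $f>0$.

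(iii) By (i), $\E_{\theta_N}\lambda_{\theta_N}^{-2}=1+\E_{\theta_N}(\lambda_{\theta_N}^{-1}-1)^2\le1+C\|h_N\|^2/N$. For any event $A$ determined by the sample, the Cauchy--Schwarz inequality gives
\[
\P(A)^2\le\big(\E_{\theta_N}\lambda_{\theta_N}^{-2}\big)^N\,\P_{\theta_N}(A)\le e^{C\|h_N\|^2}\,\P_{\theta_N}(A).
\]

(iv) Let $\Gamma_N$ be the set of grid points within $H/\sqrt N$ of $\theta^*$, where $H\ge d\sqrt k$. For $t>0$,
\[
\P\big(|R_N(\bar\theta_N)|>t\big)\le\P(\bar\theta_N\notin\Gamma_N)+(2H/d+1)^k\max_{\theta\in\Gamma_N}\P\big(|R_N(\theta)|>t\big).
\]
The maximizers form a local sequence, so the last term tends to zero. By (ii), the upper limit of the first term is arbitrarily small for large $H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
(i) Condition on all coordinates of $X$ but the first, and let $q$ be the conditional density of the first. Then $X'\theta$ has density $t\mapsto|\theta_1|^{-1}q((t-b_\theta)/\theta_1)$, with $b_\theta$ linear in $\theta$. This is $L^1$-continuous in $\theta$ at $\theta^*$. Indeed, that is clear for continuous, compactly supported $q$, and extends to all $q\in L^1$ because the change of variables is an isometry. Now average over the other coordinates by bounded convergence, and apply the diffeomorphism $F$, which preserves $L^1$ distances between densities.

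(ii) Let $\Pi_\theta$ and $\Pi$ be the orthogonal projections of $L^2(\P)$ onto functions of $S_\theta$ and of $S$. By \eqref{eq:proj}, $U_\theta:=\bar\mu_\theta(w,S_\theta)=\Pi_\theta Y(w)$ and $U:=\bar\mu(w,S)=\Pi Y(w)$. The Lipschitz condition puts $U_\theta$ within $C\|\theta-\theta^*\|$ of $\bar\mu_\theta(w,S)$, a function of $S$. Likewise, it puts $U$ within that distance of $\bar\mu(w,S_\theta)$, a function of $S_\theta$. Since projections are self-adjoint and give best approximations,
\[
\|U_\theta-U\|_2^2=\big\langle Y(w),\,(U_\theta-\Pi U_\theta)+(U-\Pi_\theta U)\big\rangle\le2C\|\theta-\theta^*\|\,\|Y(w)\|_2\to0 .
\]
Here $\|Y(w)\|_2<\infty$ by Assumption~\ref{as:3}. Finally, $1/\pi_W(S_\theta)\to1/\pi_W(S)$ uniformly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Condition on the scores throughout, and relabel the units so that $S_1<\dots<S_N$. The labels $W_i$ are then independent, and each takes either value with probability at least $\eta$.

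Starting from the gap between $S_l$ and $S_{l+1}$, walk to the left until $M$ units of each arm have been met or the sample ends. Do the same to the right. Let $T_l$ be the total number of units met, and set $T_0=T_N=0$. For each direction and each arm, the number of steps needed is stochastically smaller than a sum of $M$ geometric variables with success probability $\eta$. As $T_l$ is at most the sum of these four numbers, Minkowski's inequality gives
\begin{equation}\label{eq:T}
\E_\theta\big[T_l^4\mid S_1,\dots,S_N\big]\le CM^4 .
\end{equation}

The key observation is that \emph{if $j\in\J^w_\theta(i)$ and gap $l$ separates $i$ from $j$, then $i$ and $j$ are both among the $T_l$ units met.} Otherwise one of the walks would have met $M$ units of arm $w$ strictly between $i$ and $j$, and all of them would be nearer to $i$ than $j$ is.

A unit matched to $j$ is separated from $j$ by gap $j-1$ or by gap $j$. Hence $K_\theta(j)\le T_{j-1}+T_j$ for every $j$, and \eqref{eq:T} proves the first bound. Next, gap $l$ separates at most $MT_l$ pairs $(i,j)$ with $j\in\J^w_\theta(i)$. Writing each distance as a sum of gaps, we get
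\[
\sum_{i=1}^N\frac1M\sum_{j\in\J^w_\theta(i)}|S_i-S_j|\le\sum_{l=1}^{N-1}T_l\,(S_{l+1}-S_l).
\]
The gaps add up to at most one, so \eqref{eq:T} proves the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
By Lemma~\ref{lem:cut}, $\E_{\theta_N}D_1^4$ is bounded. It therefore suffices to show that $D_1\to0$ in $\P_{\theta_N}$-probability, and to do so along some subsequence of any given subsequence.

Put $\delta_N:=M/N$, $g_N^v:=\pi_vg_{\theta_N}$ and $g^v:=\pi_vg$ for $v=0,1$. For real $s$ and $a$, let $n_v(s,a)$ count the units $j\ge2$ of arm $v$ whose score lies between $s$ and $s+a\delta_N$. This count is binomial, and
\[
\E_{\theta_N}\Big[\frac{n_v(s,a)}M\Big]=\frac{N-1}N\,|a|\int_0^1g_N^v(s+ua\delta_N)\,\dd u .
\]
By Lemma~\ref{lem:cont}(i) and the continuity of translation in $L^1$, the right side converges to $|a|g^v(s)$ in $L^1(\dd s)$. Pass to a subsequence along which it converges for almost every $s$, simultaneously for all rational $a$ and both $v$. A binomial variance is at most the mean, and $M\to\infty$. So for these $s$ and $a$, Chebyshev's inequality gives
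\begin{equation}\label{eq:count}
n_v(s,a)/M\to|a|\,g^v(s)\quad\text{in probability.}
\end{equation}

Fix such an $s$ with $g(s)>0$, and place unit $1$ at $(S_1,W_1)=(s,w)$. This does not affect the counts. Consider a unit of arm $1-w$ with score $s+u\delta_N$. The points at least as near to it as $s$ form the interval between $s$ and $s+2u\delta_N$, so it is matched to unit $1$ exactly when $n_w(s,2u)<M$. Choose rationals $0<a<1/g^w(s)<b$. By \eqref{eq:count}, with probability tending to one, $n_w(s,\pm a)<M\le n_w(s,\pm b)$, and then
\[
n_{1-w}(s,-a/2)+n_{1-w}(s,a/2)\le K_{\theta_N}(1)\le n_{1-w}(s,-b/2)+n_{1-w}(s,b/2).
\]
After division by $M$, the outer terms converge to $a\,g^{1-w}(s)$ and $b\,g^{1-w}(s)$, again by \eqref{eq:count}. Letting $a$ and $b$ approach $1/g^w(s)$ shows that, in probability,
\[
\frac{K_{\theta_N}(1)}M\to\frac{g^{1-w}(s)}{g^w(s)}=\frac1{\pi_w(s)}-1 .
\]
Thus, for $t>0$, the probability $\rho_N(s,w)$ that $|D_1|>t$ when unit $1$ is placed at $(s,w)$ tends to zero for almost every $s$ with $g(s)>0$. By dominated convergence and Lemma~\ref{lem:cont}(i),
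\[
\P_{\theta_N}(|D_1|>t)\le\sum_{w=0}^1\int\rho_N(s,w)\,g^w(s)\,\dd s+\|g_{\theta_N}-g\|_{L^1}\to0 .\qedhere
\]
\end{proof}

\end{document}
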